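\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\R{\mathcal R}
\newcommand\A{\mathscr A}
\newcommand\G{\mathscr G}
\newcommand\J{\mathscr J}
\newcommand\M{\mathscr M}
\newcommand\T{\mathscr T}
\renewcommand\L{\mathscr L}
\newcommand\GL{\mathsf{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Automorphisms of free groups, up to degree equal to the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Bartholdi's description, in degrees at most
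  $r$, of the rational Lie algebra attached to the automorphisms of a
  free group of rank $r$. One formula on highest weight vectors finds
  the kernel of the trace, and one commutator of two conjugations finds
  the image of the automorphisms under the trace.

  The proof also shows that this Lie algebra is generated in degree one
  throughout that range.
\end{abstract}
\maketitle

\section{Introduction}
Fix a free group $F$ of rank $r\ge2$, with lower central series $(F_n)$.
The automorphisms of $F$ that act trivially on $F/F_{n+1}$ form a group
$A_n$, and the quotients $\L_n=A_n/A_{n+1}$, for $n\ge1$, make up a
graded Lie ring $\L$, going back to Andreadakis~\cite{And}.

This Lie ring sits in a much more transparent one. Let $\R$ be the free
associative $\Q$-algebra on letters $X_1,\dots,X_r$, let $\J\subset\R$
be the free Lie algebra on these letters, and let $\M_n$ be the space of
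derivations of $\J$ that raise degrees by $n$. Then $\L_n\otimes\Q$ is a
subspace of $\M_n$, and there are three questions to ask:
\begin{enumerate}
\item\label{q:1} Which derivations lie in $\L_n\otimes\Q$?
\item\label{q:2} How far is $A_n$ from the term $\gamma_n(A_1)$ of the
  lower central series of $A_1$?
\item\label{q:3} What is $\L_n\otimes\Q$, as a vector space and as a
  $\GL_r(\Q)$-module?
\end{enumerate}

Ad~\eqref{q:1}, Bryant, Gupta, Levin and Mochizuki~\cite{BGLM} found a
necessary condition, bearing on a trace. That it is sufficient for
$r\ge n+2$ rests on commutator calculations of Satoh~\cite{Sat}; see
Massuyeau and Sakasai~\cite{MS} over $\Q$, Darn\'e~\cite{Dar} over $\Z$,
Powell~\cite{Pow} for an operadic treatment, and the survey~\cite{Kun}.
Bartholdi~\cite[Theorem~C]{Bar} gives the rational statement in the
larger range $r\ge n$.

Ad~\eqref{q:2}, Theorem~A of~\cite{Bar} asserts that $A_n/\gamma_n(A_1)$
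is always finite. This is false, and its author withdrew it
in~\cite{BarE}: the quotient is infinite for $r=3$ and $n=5$.

Ad~\eqref{q:3}, the answers are Theorems~B and~D of~\cite{Bar}, both
consequences of Theorem~C; see also Enomoto and Satoh~\cite{ES1}.

\subsection{Main results}
We keep the lettering of~\cite{Bar}. The main theorem is
Theorem~\ref{thm:C}, which we prove in the whole range $r\ge n>1$,
together with its consequences~\ref{thm:B} and~\ref{thm:D}. In place of
the withdrawn assertion we obtain the following truncated form of it; we
do not revisit the machine computation that accompanied it. Write $\G$
for the Lie algebra of derivations generated by $\M_1$.

\begin{mainthm}\label{thm:A}
  If $r\ge n\ge1$, then $\L_n\otimes\Q=\G_n$, and $\gamma_n(A_1)A_{r+1}$
  has finite index in $A_n$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
  If $r\ge n>1$, then, with $\mu$ and $\varphi$ the functions of M\"obius
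  and Euler,
  \[\rank\L_n=\frac r{n+1}\sum_{d\mid n+1}\mu(d)r^{(n+1)/d}
    -\frac1n\sum_{d\mid n}\varphi(d)r^{n/d}.\]
\end{mainthm}

The main theorem needs some notation. Each $f\in\J$ is uniquely a sum
$\sum_i(\partial_if)X_i$ with $\partial_if\in\R$. The \emph{trace} of
$D\in\M_n$ is
\[\tr D=\sum_{i=1}^r\partial_i\bigl(D(X_i)\bigr)\in\R_n.\]
For a letter $X$, let $(X\mapsto f)$ be the derivation that sends $X$ to
$f$ and kills the other letters. Let $\T_n\subseteq\M_n$ be the
$\GL_r(\Q)$-submodule generated by the \emph{transvections}
$(X_r\mapsto f)$, where $f\in\J_{n+1}$ avoids the letter $X_r$. Finally,
let $\gamma$ act on $\R_n$ by moving the first letter of each word to
its end, and put $\R_n^+=\R_n(1-\gamma)$.

\begin{mainthm}\label{thm:C}
  If $r\ge n>1$, then the sequence
  \[0\longrightarrow\T_n\longrightarrow\M_n
    \overset{\tr}\longrightarrow\R_n\longrightarrow0\]
  is exact, $\L_n\otimes\Q$ contains $\T_n$, and
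  $\tr(\L_n\otimes\Q)=\R_n^+$.
\end{mainthm}

Let $W_\lambda$ be the irreducible $\GL_r(\Q)$-module of highest weight
$\lambda$.

\begin{mainthm}\label{thm:D}
  If $r\ge n>1$, then $\L_n\otimes\Q$ is the direct sum of
  \begin{itemize}
  \item one $W_{(\lambda_1,\dots,\lambda_{r-1},-1)}$ for each standard
    tableau whose shape $\lambda$ has $n+1$ boxes and fewer than $r$
    rows, and whose major index is $\equiv1\pmod{n+1}$;
  \item one $W_\lambda$ for each standard tableau whose shape $\lambda$
    has $n$ boxes, and whose major index is not divisible by $n$.
  \end{itemize}
\end{mainthm}
In~\cite{Bar} the summands of the first kind are twisted by the
determinant, which adds to $\lambda$ a column of height $r-1$. The
condition $n>1$ is omitted there but is needed, since $\M_1$ has the
summand $W_{(1)}$.

\subsection{Main points}
We prove the chain of inclusions
\begin{equation}\label{eq:chain}
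  \tr^{-1}(\R_n^+)\subseteq\G_n\subseteq\L_n\otimes\Q
  \subseteq\tr^{-1}(\R_n^+).
\end{equation}
The work lies in the first one. For it, \cite{Bar} analyses $\M_n$ by the
Littlewood--Richardson rule, Klyachko's theorem and Mackey's theorem, and
then builds two families of iterated commutators, the second for the case
$r=n$. The calculations of~\cite{Sat} need two spare letters. We replace
all this by the two identities~\eqref{eq:hw} and~\eqref{eq:key}. The
second of them needs no spare letter, so $r=n$ is not a special case.
Tableaux play no part before Theorem~\ref{thm:D}.

Several ideas are borrowed. The determinant argument of
Lemma~\ref{lem:det} is that of~\cite{BGLM}, also used in~\cite{Dar}; we
include its proof. Kassabov~\cite{Kas} already used highest weight
vectors to split the transvections off $\M_n$, and~\eqref{eq:hw} is a
shortcut through that argument. Lemma~\ref{lem:one} is a familiar
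calculation. The closest relatives of~\eqref{eq:key} are results of
Darn\'e~\cite{DarM} and of Enomoto and Satoh~\cite{ES2} on
basis-conjugating automorphisms. The latter show that a tangential
derivation comes from such an automorphism if its trace lies in $\R_n^+$
and its multidegree has an entry $1$. Our identity is an explicit
multilinear instance of this, and the point is that this one instance
suffices. We work over $\Q$, as~\cite{Bar} does, and do not recover the
integral theorem of~\cite{Dar}.

\subsection{Plan}
\S\S\ref{s:gl}--\ref{s:fox} fix notation and recall textbook facts.
\S\ref{s:M} computes the kernel of the trace, and \S\ref{s:L} bounds
$\L$ from above and from below. The theorems are deduced in
\S\ref{s:proofs}, and \S\ref{s:ex} lists small cases.

\section{$\GL_r(\Q)$-modules}\label{s:gl}
Put $V=\R_1$, so that $\R_n=V^{\otimes n}$. The group $\GL_r(\Q)$ acts on
$\R$ and $\J$ by linear substitutions, and on $\M_n$ by conjugation. Its
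Lie algebra has the basis $e_{ij}=(X_j\mapsto X_i)$, and acts on $\M_n$
by the bracket of derivations.

A \emph{highest weight vector} is a non-zero common eigenvector of the
$e_{kk}$ that is killed by every $e_{ij}$ with $i<j$. A
finite-dimensional algebraic module is a direct sum of irreducibles. It
is therefore generated by its highest weight vectors, and those of weight
$\lambda$ span a space whose dimension is the multiplicity of
$W_\lambda$; see~\cite[\S15]{FH}.

A submodule $U\subseteq\R_n$ is stable under \emph{every} linear
substitution $g\colon V\to V$, invertible or not. Indeed, for $u\in U$,
the image of $u$ in $\R_n/U$ under the substitution $g+t\,\mathrm{id}$ is
a polynomial in $t$ that vanishes for all but finitely many $t$.

The next result is used only for Theorem~\ref{thm:D}. The \emph{major
index} of a standard tableau is the sum of the entries $j$ that lie in a
higher row than $j+1$.

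\begin{prop}[\cite{Kly,KW}]\label{prop:kw}
  Let $\varepsilon$ be a primitive $n$th root of unity, and let $\lambda$
  be a partition of $n$ with at most $r$ parts. The multiplicity of
  $W_\lambda$ in the $\varepsilon^j$-eigenspace of $\gamma$ on
  $\R_n\otimes\C$ is the number of standard tableaux of shape $\lambda$
  and major index $\equiv j\pmod n$. The eigenspace with $j=1$ is
  isomorphic to $\J_n\otimes\C$.
\end{prop}

\section{Free groups and derivations}\label{s:fg}
Let $x_1,\dots,x_r$ be a basis of $F$, and let $\varpi$ be the
augmentation ideal of $\Q F$. It is a free left $\Q F$-module on the
$x_i-1$; see~\cite{Fox}. We view $\R$ inside $\Q F$ by putting
$X_i=x_i-1$. Then $\varpi^n/\varpi^{n+1}=\R_n$, and $w\mapsto w-1$
identifies $F_n/F_{n+1}$ with a lattice in $\J_n$;
see~\cite[Chapter~5]{MKS}.

An automorphism $\sigma\in A_n$ thus defines $D_\sigma\in\M_n$ by
\begin{equation}\label{eq:johnson}
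  \sigma(x_i)\equiv x_i+D_\sigma(X_i)\pmod{\varpi^{n+2}}.
\end{equation}
The map $\sigma\mapsto D_\sigma$ is the Johnson homomorphism. It embeds
$\L_n$ in a lattice of $\M_n$, respects the action of $\GL_r(\Z)$, and
takes group commutators to Lie brackets; see for
instance~\cite[\S2.2]{Kun}.

Consider the automorphisms that move a single $x_i$, either to
$x_j^{-1}x_ix_j$ or to $x_i[x_j,x_k]$, with $i,j,k$ distinct. Their
images span $\M_1$. Hence $\G_n$ is spanned by images of elements of
$\gamma_n(A_1)$, which gives the middle inclusion of~\eqref{eq:chain}.
Note that $\G_n$ is a $\GL_r(\Q)$-submodule of $\M_n$, because $\M_1$ is
a module.

\section{Free differential calculus}\label{s:fox}
We write $\partial_X$ for $\partial_i$ when $X=X_i$. A dot denotes the
adjoint action of $\R$ on $\J$, so that
\[X_{i_1}\cdots X_{i_k}\cdot f=[X_{i_1},[\dots,[X_{i_k},f]\dots]],\]
and $h\cdot f=[h,f]$ for $h\in\J$. Three rules will be used, for
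$f,g\in\J$, a word $a$ and a derivation $D$:
\begin{align}
  \partial_X[f,g]&=f\,\partial_Xg-g\,\partial_Xf,\label{eq:d1}\\
  \partial_X(a\cdot f)&=a\,\partial_Xf
    \qquad\text{if $a$ avoids $X$},\label{eq:d2}\\
  D(f)&=\textstyle\sum_i(\partial_if)\cdot D(X_i).\label{eq:d3}
\end{align}
The first is read off from $fg-gf$, and the second follows from it by
induction on the length of $a$. The right side of the third is a
derivation in $f$, by~\eqref{eq:d1}, and agrees with $D$ on letters.

The trace is the restriction to $\M_n=V^*\otimes\J_{n+1}$ of the
contraction of $V^*$ with the last factor of $V^{\otimes(n+1)}$. It is
therefore a map of $\GL_r(\Q)$-modules.

\section{Structure of $\M$}\label{s:M}
\begin{lem}\label{lem:ker}
  For all $n\ge1$, the kernel of $\tr\colon\M_n\to\R_n$ is $\T_n$, and
  its highest weight vectors are transvections.
\end{lem}
\begin{proof}
  Transvections have trace zero, so only the last claim needs proof. Let
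  $D\in\M_n$ be any highest weight vector, and put $f_i=D(X_i)$.
  Evaluating $[e_{ij},D]=0$ at $X_j$ gives $e_{ij}(f_j)=f_i$ for $i<j$.
  Let $k$ be the least index with $f_k\ne0$. As $D$ is a weight vector,
  $X_k$ occurs the same number $d\ge0$ of times in all words of $f_k$, so
  $e_{kk}(f_k)=df_k$. By~\eqref{eq:d3} we have
  $(\partial_jf_j)\cdot X_k=e_{kj}(f_j)$, and summing over $j$ gives
  \begin{equation}\label{eq:hw}
    (\tr D)\cdot X_k=\sum_{j\ge k}e_{kj}(f_j)=(d+r-k)f_k.
  \end{equation}
  If $\tr D=0$, then $k=r$ and $d=0$; that is, $D$ is a transvection.
\end{proof}

\section{Structure of $\L$}\label{s:L}
We begin with the last inclusion of~\eqref{eq:chain}.

\begin{lem}[\cite{BGLM}]\label{lem:det}
  If $n\ge2$ and $\sigma\in A_n$, then $\tr D_\sigma\in\R_n^+$.
\end{lem}
\begin{proof}
  The $\sigma(x_i)-1$ form another basis of the left module $\varpi$, so
  $\sigma(x_i)-1=\sum_jP_{ij}X_j$ for an invertible matrix $P$ over
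  $\Q F$. As $\varpi^{n+2}=\bigoplus_j\varpi^{n+1}X_j$, we get
  from~\eqref{eq:johnson}
  \[P_{ij}\equiv\delta_{ij}+\partial_j\bigl(D_\sigma(X_i)\bigr)
    \pmod{\varpi^{n+1}}.\]

  Fix a word $w=X_{i_1}\cdots X_{i_n}$, with positions read modulo $n$.
  The $n\times n$ matrix units $E_{k,k+1}$ are off the diagonal, because
  $n\ge2$. So we may define $\rho\colon F\to\mathsf{SL}_n(\Q[t])$ by
  \[\rho(x_i)=\prod_{k\,:\,i_k=i}(1+tE_{k,k+1})\equiv1+tN_i\pmod{t^2},
    \qquad N_i=\sum_{k\,:\,i_k=i}E_{k,k+1},\]
  with the factors in any order. The block matrix $\rho(P)$ is invertible
  over $\Q[t]$, so its determinant is constant. On the other hand, with
  $u=\tr D_\sigma$,
  \[\det\rho(P)\equiv1+t^n\Tr u(N_1,\dots,N_r)\pmod{t^{n+1}}.\]
  Now $\Tr(N_{j_1}\cdots N_{j_n})$ is the number of $k\in\Z/n$ with
  $w\gamma^k=X_{j_1}\cdots X_{j_n}$. Hence the coefficients in $u$ of
  $w,w\gamma,\dots,w\gamma^{n-1}$ add up to zero. This holds for all $w$,
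  so $u(1+\gamma+\dots+\gamma^{n-1})=0$, which means $u\in\R_n^+$.
\end{proof}

\subsection{Conjugations}
For a letter $X$ and $h\in\J$, put $C_{X,h}=(X\mapsto[h,X])$.
By~\eqref{eq:d1},
\begin{equation}\label{eq:trC}
  \tr C_{X,h}=h-X\,\partial_Xh.
\end{equation}

\begin{lem}\label{lem:one}
  Let $n\ge1$. If $f\in\J_{n+1}$ and $h\in\J_n$ avoid $X$, then
  $(X\mapsto f)$ and $C_{X,h}$ lie in $\G_n$. In particular,
  $\T_n\subseteq\G_n$.
\end{lem}
\begin{proof}
  For $n=1$ there is nothing to prove. For a letter $Y\ne X$, evaluation
  at $X$ gives
  \[[(X\mapsto f),C_{X,Y}]=(X\mapsto[Y,f]),\qquad
    [C_{X,h},C_{X,Y}]=C_{X,[Y,h]}.\]
  The claim follows by induction on $n$.
\end{proof}

Now let $w$ be a word made of $n\ge2$ distinct letters. Write $w=Yb$,
where $Y$ is the first letter, and put $S_w=C_{Y,\,b\cdot Y}\in\M_n$.
By~\eqref{eq:trC} and~\eqref{eq:d2},
\begin{equation}\label{eq:trS}
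  \tr S_w=b\cdot Y-w\equiv-w\pmod{\J_n}.
\end{equation}

\begin{lem}\label{lem:key}
  If $w=YXa$ is made of $n\ge2$ distinct letters, then
  \begin{equation}\label{eq:key}
    S_w-S_{w\gamma}=[C_{Y,X},\,C_{X,\,a\cdot Y}]\in\G_n.
  \end{equation}
\end{lem}
\begin{proof}
  Put $E=C_{Y,X}$ and $D=C_{X,\,a\cdot Y}$. Both lie in $\G$ by
  Lemma~\ref{lem:one}, and both kill all letters other than $X$ and $Y$.
  Since $a$ avoids $X$ and $Y$, and $w\gamma=XaY$, we have
  \begin{align*}
    [E,D](X)&=E\bigl([a\cdot Y,X]\bigr)=[a\cdot[X,Y],X]
      =-[(aY)\cdot X,X]=-S_{w\gamma}(X),\\
    [E,D](Y)&=-D\bigl([X,Y]\bigr)=-[[a\cdot Y,X],Y]
      =[(Xa)\cdot Y,Y]=S_w(Y).\qedhere
  \end{align*}
\end{proof}

It remains to dispose of the Lie term in~\eqref{eq:trS}.

\begin{lem}\label{lem:lie}
  If $r\ge n>1$, then $\J_n\subseteq\tr\G_n$.
\end{lem}
\begin{proof}
  For $n=2$, formulas~\eqref{eq:trS} and~\eqref{eq:key} give
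  $3[X,Y]=\tr(S_{YX}-S_{XY})\in\tr\G_2$.

  For $n\ge3$, the element $h=X_3\cdots X_{n-1}\cdot[X_1,[X_1,X_2]]$ of
  $\J_n$ avoids $X_r$. So $h=\tr C_{X_r,h}\in\tr\G_n$, by~\eqref{eq:trC}
  and Lemma~\ref{lem:one}. By substitution (\S\ref{s:gl}), the submodule
  $\tr\G_n$ contains $a\cdot[u,[u,v]]$ for all $a\in\R_{n-3}$ and
  $u,v\in V$. The elements $[u,[u,v]]$ span $\J_3$: modulo their span,
  $[u,[v,z]]$ is alternating, so Jacobi's identity reads
  $3[u,[v,z]]\equiv0$. Finally, $\R_{n-3}\cdot\J_3$ spans $\J_n$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}
\subsection{Theorem~\ref{thm:C}}
As $r\ge n$, we may take $w=X_1\cdots X_n$. By~\eqref{eq:trS} and
Lemmas~\ref{lem:key} and~\ref{lem:lie},
\[w\in\tr\M_n,\qquad w-w\gamma\in\tr\G_n.\]
Every word of length $n$ arises from $w$ by a substitution, and
substitutions commute with $\gamma$. Therefore $\tr\M_n=\R_n$ and
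$\tr\G_n\supseteq\R_n^+$.

By Lemmas~\ref{lem:ker} and~\ref{lem:one}, we have
$\ker\tr=\T_n\subseteq\G_n$. This gives the exact sequence and the first
inclusion of~\eqref{eq:chain}. The other two inclusions come from
\S\ref{s:fg} and Lemma~\ref{lem:det}. So all three are equalities, and
the theorem follows.\qed

\begin{rem}
  In~\cite{Bar}, the quotient $\M_n/\T_n$ is also realized as the module
  $\A_n$ of derivations $\alpha(u)\colon X_i\mapsto u\cdot X_i$ (all $i$),
  with $u\in\R_n$. This too follows from~\eqref{eq:hw}. Put
  $\Omega=\alpha\circ\tr$, and let $D,k,d$ be as in the proof of
  Lemma~\ref{lem:ker}. Then $\Omega D$ sends $X_i$ to
  $\sum_je_{ij}(f_j)=0$ for $i<k$, and $X_k$ to $(d+r-k)f_k$. Unless $D$
  is a transvection, $\Omega D$ is thus a highest weight vector with the
  same $k$ and $d$, so $\Omega^2D\ne0$. Hence
  $\ker\Omega^2=\ker\Omega=\T_n$, and $\M_n=\T_n\oplus\Omega(\M_n)$. For
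  $r\ge n>1$ the trace is onto, so $\M_n=\T_n\oplus\A_n$, and the trace
  identifies $\A_n$ with $\R_n$.
\end{rem}

\subsection{Theorem~\ref{thm:A}}
For $2\le m\le r$ we have just seen that $\L_m\otimes\Q=\G_m$, and for
$m=1$ this is in \S\ref{s:fg}. Since $\L_m$ is finitely generated,
$\gamma_m(A_1)A_{m+1}$ has finite index in $A_m$. For $n\le m\le r$, it
follows that $\gamma_n(A_1)A_{m+1}$ has finite index in
$\gamma_n(A_1)A_m$. Multiply these indices for $m=n,\dots,r$.\qed

\subsection{Theorems~\ref{thm:B} and~\ref{thm:D}}
By Theorem~\ref{thm:C}, we have
$\rank\L_n=r\dim\J_{n+1}-\dim(\R_n/\R_n^+)$. The first term is given by
Witt's formula~\cite[Chapter~5]{MKS}. The second is the number of
rotation classes of words of length $n$, which is
$\frac1n\sum_{d\mid n}\varphi(d)r^{n/d}$ by Burnside's lemma. This is
Theorem~\ref{thm:B}.

Theorem~\ref{thm:C} also gives $\L_n\otimes\Q\cong\T_n\oplus\R_n^+$ as
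modules. By Lemma~\ref{lem:ker}, the highest weight vectors of $\T_n$ are
transvections. A transvection $(X_r\mapsto f)$ is a highest weight vector
exactly when $f$ is one for $\GL_{r-1}(\Q)$, and its weight is then that
of $f$ followed by $-1$. Proposition~\ref{prop:kw}, in degree $n+1$ and
rank $r-1$, now gives the first list of Theorem~\ref{thm:D}. The space
$\R_n^+\otimes\C$ is the sum of the eigenspaces of $\gamma$ with
eigenvalue other than $1$, so the same proposition gives the second
list.\qed

\section{Examples and illustrations}\label{s:ex}
Here are the first cases at the edge $r=n$ of the range:
\[\begin{array}{c|cccc}
  r=n & \dim\M_n & \dim\T_n & \dim\R_n^+ & \rank\L_n\\ \hline
  2 & 4 & 0 & 1 & 1\\
  3 & 54 & 27 & 16 & 43\\
  4 & 816 & 560 & 186 & 746
\end{array}\]
The ranks $43$ and $746$ agree with the tables of~\cite{Bar}. For $r=n=3$
the module is $W_{(3,1,-1)}\oplus W_{(2,1,0)}\oplus W_{(2,1,0)}$.

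The case $n=2$ shows why we bracket derivations rather than their
Jacobian matrices $(\partial_jD(X_i))_{i,j}$. The bracket of $C_{Y,X}$
and $C_{X,Y}$ has trace $3[X,Y]$, while the commutator of their Jacobians
has trace $\pm[X,Y]$. The difference comes from the action of each
derivation on the entries of the other's matrix, which the congruence for
Jacobians of commutators in~\cite[\S6]{Bar} leaves out. Nothing above
relies on that congruence.

Some bound on $n$ is necessary, as observed in~\cite{Bar}. For $r=2$ the
group $A_1$ consists of inner automorphisms, so $\L_4$ has rank $3$,
whereas the formula of Theorem~\ref{thm:B} would give $6$. We make no
claim about the case $r=n-1$, which~\cite{Bar} raises on numerical
evidence.

\begin{thebibliography}{99}
\bibitem{And} S. Andreadakis, \emph{On the automorphisms of free groups
  and free nilpotent groups}, Proc. London Math. Soc. (3) \textbf{15}
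  (1965), 239--268.
\bibitem{Bar} L. Bartholdi, \emph{Automorphisms of free groups. I}, New
  York J. Math. \textbf{19} (2013), 395--421.
\bibitem{BarE} L. Bartholdi, \emph{Automorphisms of free groups.
  I---erratum}, New York J. Math. \textbf{22} (2016), 1135--1137.
\bibitem{BGLM} R. M. Bryant, C. K. Gupta, F. Levin and H. Y. Mochizuki,
  \emph{Non-tame automorphisms of free nilpotent groups}, Comm. Algebra
  \textbf{18} (1990), 3619--3631.
\bibitem{Dar} J. Darn\'e, \emph{On the stable Andreadakis problem},
  J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1711.05991.
\bibitem{DarM} J. Darn\'e, \emph{Milnor invariants of braids and welded
  braids up to homotopy}, arXiv:1904.10677.
\bibitem{ES1} N. Enomoto and T. Satoh, \emph{On the derivation algebra of
  the free Lie algebra and trace maps}, Algebr. Geom. Topol. \textbf{11}
  (2011); arXiv:1012.2169.
\bibitem{ES2} N. Enomoto and T. Satoh, \emph{On the structures of the
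  Johnson cokernels of the basis-conjugating automorphism groups of free
  groups}, arXiv:2403.04286.
\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of
  Math. (2) \textbf{57} (1953), 547--560.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory},
  Springer, 1991.
\bibitem{Kas} M. Kassabov, \emph{On the automorphism tower of free
  nilpotent groups}, arXiv:math/0311488.
\bibitem{Kly} A. A. Klyachko, \emph{Lie elements in the tensor algebra},
  Sibirsk. Mat. Zh. \textbf{15} (1974), 1296--1304.
\bibitem{KW} W. Kra\'skiewicz and J. Weyman, \emph{Algebra of
  coinvariants and the action of a Coxeter element}, Bayreuth. Math.
  Schr. \textbf{63} (2001), 265--284.
\bibitem{Kun} Y. Kuno, \emph{Around the Andreadakis--Johnson filtration},
  arXiv:2608.26934.
\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial
  group theory}, Wiley, 1966.
\bibitem{MS} G. Massuyeau and T. Sakasai, \emph{Morita's trace maps on
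  the group of homology cobordisms}, arXiv:1606.08244.
\bibitem{Pow} G. Powell, \emph{On derivations of free algebras over
  operads and the generalized divergence}, arXiv:2105.09123.
\bibitem{Sat} T. Satoh, \emph{On the lower central series of the
  IA-automorphism group of a free group}, J. Pure Appl. Algebra
  \textbf{216} (2012), 709--717.
\end{thebibliography}
\end{document}
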